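\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\llex}{\mathrm{llex}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\dep}{\mathrm{dp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\code}{\mathrm{code}}

\title{The complexity of isomorphism and rigidity\\ for automatic linear orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We show that isomorphism of scattered word automatic linear orders
  is undecidable and, more precisely, equivalent to true
  arithmetic. For scattered tree automatic linear orders, both
  isomorphism and rigidity have the Turing degree of
  $\emptyset^{(\omega^\omega)}$. For arbitrary word automatic linear
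  orders, rigidity is $\Pi^1_1$-complete.
\end{abstract}

\section{Introduction}

A structure is automatic if finite automata, working on words or on
trees, recognise its universe and its relations~\cite{KhoN95,BluG04}.
First-order properties of such a structure can be decided from the
automata. Isomorphism, in contrast, is
$\Sigma^1_1$-complete~\cite{KhoNRS07}, and one looks for classes of
structures where it becomes simpler.

Among word automatic linear orders, isomorphism is decidable for
ordinals~\cite{KhoRS05}, while Kuske, Liu, and Lohrey~\cite{KusLL13}
proved it $\Sigma^1_1$-complete in general. Between these classes lie
the scattered orders, those into which the rationals do not embed. For
them, \cite{KusLL13} gives a reduction to true arithmetic and leaves
decidability open. Kuske~\cite{Kus12} proved that isomorphism of
scattered \emph{tree} automatic orders is $\Pi^0_1$-hard, even if one
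of the two orders is fixed. He also showed that rigidity (the absence
of non-trivial automorphisms) of scattered orders is $\Pi^0_1$-hard
for word automata and $\Pi^0_2$-hard for tree automata. These were the
best lower bounds for the rigidity of arbitrary automatic linear
orders as well. He singled out isomorphism of scattered word automatic
orders as the main open problem. We know of no later improvement of
these bounds. (The undecidability result of \cite{GonKZ25} for
isomorphism of automatic $\omega$-words concerns presentations of the
successor relation, not of the order.)

In this paper, we solve that problem and determine the exact
complexity of three more:
\begin{enumerate}[(1)]
\item Isomorphism of scattered word automatic linear orders is
  many-one equivalent to true arithmetic. Every arithmetical set
  reduces to the set of presentations of some fixed scattered order
  (Theorem~\ref{T-word-iso}).
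\item Rigidity of arbitrary word or tree automatic linear orders is
  $\Pi^1_1$-complete (Theorem~\ref{T-word-rigid}).
\item Isomorphism and rigidity of scattered tree automatic linear
  orders are both Turing equivalent to $\emptyset^{(\omega^\omega)}$
  (Theorems~\ref{T-tree-iso} and~\ref{T-tree-rigid}).
\end{enumerate}
Of the problems raised in \cite{Kus12}, only the complexity of
rigidity for scattered word automatic orders remains open.

As in \cite{KusLL13}, we represent values of polynomials by counting
words and apply Matiyasevich's theorem. The difficulty is to produce
orders that are isomorphic when two such values \emph{differ}.
Shuffle sums achieve this in \cite{KusLL13}, but they are not
scattered. We use shifts of $\bZ$-indexed sums instead. One such sum
stores a residue class modulo $2^{n+1}$. A second one asks whether
$Ds\equiv2^n\pmod{2^{n+1}}$ has a solution~$s$, which is the case
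exactly if $D\not\equiv0$. A third one asks whether a system of
congruences has an integer solution. It simulates a Turing jump and
can be iterated.

Several ingredients have precedents. The delimiter
$\omega\cdot\omega^*$, the use of ordinals $\omega^m$ to compute
maxima, and the passage from isomorphisms to automorphisms in
Section~\ref{S-tree-rigid} come from \cite{Kus12}. Detecting faulty
computations by a maximum is the idea behind the counter machine
proofs \cite{AlmBK11,DroK} of Krob's theorem~\cite{Kro94}. Clemens and
Coskey~\cite{CleC20} analysed isomorphism of countable scattered
orders by iterated shifts on ordered trees, in the setting of Borel
reducibility. Our systems of congruences are a variant of the odometer
codings of symbolic dynamics. Finally, the degrees in (1) and (3) are
known to be those of isomorphism of well-founded order trees, for word
automata by \cite{KusLL13} and for tree automata by Huschenbett,
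Kartzow, Liu, and Lohrey~\cite{HusKLL13}.

\section{Preliminaries}

\subsection{Automatic structures and degrees}

A \emph{tree} is a labelling of a finite prefix-closed subset of
$\{0,\dots,d-1\}^*$ by letters; \emph{words} are the case $d=1$. The
\emph{convolution} $t_1\otimes\dots\otimes t_n$ superimposes its
arguments on $n$ tracks, using a padding symbol, and we identify a
tuple with its convolution. A relation is \emph{automatic} if it is,
in this sense, a regular language. A \emph{word} or \emph{tree
  automatic presentation} of a structure consists of automata for its
universe and its relations. Degrees $d>2$ are only a convenience:
replacing direction $j$ by $0^j1$ and padding the domain leads to
binary trees.

A relation is automatic if and only if it is definable in weak monadic
second-order logic over the full $d$-ary tree, and both translations
are effective~\cite{ThaW68}. We use the word \emph{definable} in this
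sense. The depth-first order of nodes and the length-lexicographic
order $\le_\llex$ of words are definable.

Parameters from $\bN$ are written in unary. Indices from $\bZ$ are
written in binary, with a sign and with the least significant bit
first. Then addition, order, and congruence modulo $2^n$ (with $n$ as
an argument) are automatic. For $r=r_0\dots r_{n-1}\in\{0,1\}^*$, let
$\val(r)=\sum_j r_j2^j$. We write $\chi(\varphi)\in\{0,1\}$ for the
truth value of a statement~$\varphi$.

A function $f\colon X\to\bN$ on a regular set of words is a
\emph{counting function} if $f(x)=|\{u\mid(x,u)\in C\}|$ for some word
automatic relation~$C$. Examples are constants, the value of a unary
number, and automatic functions whose values are non-negative binary
numbers. Counting functions are effectively closed under sums,
products, and regular case distinctions.

Ordinals below $\omega^\omega$ are given in Cantor normal form. The
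iterated Turing jumps $H_\alpha=\emptyset^{(\alpha)}$ are defined by
$H_0=\emptyset$, $H_{\alpha+1}=H_\alpha'$, and
$H_\lambda=\{(\gamma,x)\mid\gamma<\lambda,\ x\in H_\gamma\}$ for
limits $\lambda\le\omega^\omega$. Uniformly in $\gamma\le\beta$, the
set $H_\gamma$ is computable from~$H_\beta$. \emph{True arithmetic},
the first-order theory of $(\bN;+,\cdot)$, is many-one equivalent
to~$H_\omega$ (see \cite{Rog67}).

Matiyasevich's theorem~\cite{Mat93} states that, from a program
enumerating $A\subseteq\bN^m$, one can compute polynomials $p,q$ with
coefficients in $\bN$ such that
$A=\{\bar x\mid\exists\bar y\in\bN^k: p(\bar x,\bar y)=q(\bar x,\bar y)\}$.

\subsection{Linear orders}

We write $\underline n$, $\omega$, $\omega^*$, and $\zeta$ for the
orders of $n$ points, of $\bN$, of $-\bN$, and of~$\bZ$. The
automorphisms of $\zeta$ are the \emph{shifts} $i\mapsto i+s$. A
structure is \emph{rigid} if the identity is its only automorphism.
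Well-orders are rigid, and so is the word automatic order
$\delta=\cdots+\omega+\omega+\omega$. A sum of scattered orders over a
scattered index order is scattered.

The \emph{isomorphism problem} of a class is the set of pairs of
presentations of isomorphic members. Its \emph{rigidity problem} is
the set of presentations of rigid members.

On a linear order, let $\sim_0$ be equality, let $x\sim_{\alpha+1}y$
if only finitely many $\sim_\alpha$-classes lie between $x$ and $y$,
and take unions at limits. Let $\alpha$ be minimal with
${\sim_\alpha}={\sim_{\alpha+1}}$. Then the order is scattered if and
only if $\sim_\alpha$ has at most one class. This $\alpha$ is finite
for word automatic orders~\cite{KhoRS05} and smaller than
$\omega^\omega$ for tree automatic orders~\cite{Hus12}. The following
upper bounds are essentially those of \cite{KusLL13,Kus12}.

\begin{proposition}\label{P-upper}
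  The isomorphism and rigidity problems of scattered linear orders are
  many-one reducible to true arithmetic in the word automatic case.
  They are computable from $H_{\omega^\omega}$ in the tree automatic
  case.
\end{proposition}

\begin{proof}
  For points $x,y$ of the given orders, write $x\equiv_\alpha y$ if
  some isomorphism between their $\sim_\alpha$-classes maps $x$
  to~$y$. Such an isomorphism respects $\sim_\beta$ for
  $\beta<\alpha$, and $x\equiv_0y$ always holds.

  The $\sim_{\alpha+1}$-class of $x$ is a sum of $\sim_\alpha$-classes
  indexed by an interval of $\zeta$, where we give the class of $x$
  the index~$0$. Hence $x\equiv_{\alpha+1}y$ if and only if
  $x\equiv_\alpha y$ and, for each $n\in\bZ$, the $n$th classes around
  $x$ and around $y$ are both missing or contain
  $\equiv_\alpha$-equivalent points. For a limit $\lambda$, we have
  $x\equiv_\lambda y$ if and only if $x\equiv_\alpha y$ for all
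  $\alpha<\lambda$. Indeed, choose $\alpha_0<\alpha_1<\cdots$ cofinal
  in $\lambda$, and use the isomorphism for $\alpha_n$ on those points
  of the $\sim_{\alpha_n}$-class that lie in no earlier class.
  Consequently there is $c\in\bN$ such that $\sim_\alpha$ and
  $\equiv_\alpha$ are computable from $H_{c\cdot(\alpha+1)}$,
  uniformly in $\alpha$ and the presentations.

  With oracle $H_{\omega^\omega}$ we can therefore search for
  $\alpha<\omega^\omega$ with ${\sim_\alpha}={\sim_{\alpha+1}}$ and
  decide whether the orders are scattered. If they are scattered and
  non-empty, they are isomorphic if and only if they contain
  $\equiv_\alpha$-equivalent points. One of them is rigid if and only
  if $\equiv_\alpha$ is equality on it. For word automatic orders,
  automata for $\sim_0,\sim_1,\dots$ can be computed (represent a
  class by its $\le_\llex$-least member). So the search needs no
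  oracle, and the remaining question is a sentence of arithmetic.\qed
\end{proof}

\subsection{Nests}

We will build ordered trees and then flatten them. To keep them apart
from the inputs of tree automata, we call them nests. A \emph{nest}
$N=(V;\sqsubseteq,\le)$ is a countable rooted tree in which every node
$v$ has finite depth $\dep(v)$ and the children of every node are
linearly ordered. Here $\sqsubseteq$ is the ancestor relation and
$\le$ is the depth-first order, with ancestors first. A nest is
\emph{scattered} if it has no infinite branch and the children of
every node form a scattered order.

For a linear order $\cI$, the nest $\langle N_i\mid i\in\cI\rangle$
has a new root with the subnests $N_i$, ordered by~$\cI$. If all $N_i$
are single nodes, we write $[\cI]$, and $[n]$ abbreviates
$[\underline n]$. An isomorphism $f\colon\cI\to\cI'$ \emph{lifts} to
$\langle N_i\mid i\in\cI\rangle$ and $\langle N'_i\mid i\in\cI'\rangle$
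if $N_i\cong N'_{f(i)}$ for all~$i$. The two nests are isomorphic if
and only if some $f$ lifts. A node is \emph{symmetric} if a
non-trivial automorphism of the order of its children lifts. A nest is
rigid if and only if it has no symmetric node, as one sees by
considering a moved node of minimal depth. Set
\[
  \lin(N)=\sum_{v\in(V;\le)}\bigl(\underline{\dep(v)+1}+\delta\bigr)\,.
\]

\begin{lemma}\label{L-lin}
  The isomorphisms $N\to N'$ are in bijection with the isomorphisms
  $\lin(N)\to\lin(N')$. If $N$ is scattered, so is $\lin(N)$. From a
  word (tree) automatic presentation of $N$, one can compute one
  of~$\lin(N)$.
\end{lemma}

\begin{proof}
  The order $\delta$ has neither end points nor finite
  $\sim_1$-classes. Hence the finite $\sim_1$-classes of $\lin(N)$ are
  exactly the blocks $\underline{\dep(v)+1}$. The copy of $\delta$
  after a block consists of the points above this block and below all
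  later ones. Since $\delta$ is rigid, isomorphisms
  $\lin(N)\to\lin(N')$ correspond to bijections $V\to V'$ preserving
  $\le$ and~$\dep$. These are the isomorphisms of nests, because
  $u\sqsubseteq v$ holds if and only if $u\le v$ and $\dep(w)>\dep(u)$
  for all $w$ with $u<w\le v$.

  The second claim follows by well-founded induction on subnests. For
  the third, name the points of the $v$th summand by the pairs $(v,u)$
  with $u\sqsubseteq v$ and, disjointly, $(v,z)$ with $z\in\delta$.\qed
\end{proof}

A family $(N_x)_{x\in X}$ of nests is \emph{automatic} if, after
replacing its members by isomorphic copies, $X$ is regular and
$\sqsubseteq$ and $\le$ are automatic with $x$ as an additional
argument. The same definition applies to linear orders. If $(\cI_x)$
and $(N_{x,i})$ are automatic families, then so is
$(\langle N_{x,i}\mid i\in\cI_x\rangle)_x$: name the nodes $i\otimes v$
and add a root. In particular, $([f(x)])_x$ is word automatic for
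every counting function~$f$.

\subsection{Tests}

A pair of nests $P=(P^0,P^1)$ is \emph{true} if $P^0\cong P^1$, and
\emph{false} otherwise. We define three operations on pairs by giving
their components for $b\in\{0,1\}$. In the first, $\cI$ is a
well-order; in the third, $r$ ranges over $(\{0,1\}^*;\le_\llex)$:
\begin{align*}
  \textstyle\bigl(\bigwedge_{i\in\cI}P_i\bigr)^b
    &=\langle P_i^b\mid i\in\cI\rangle\,,\\
  (P\vee Q)^b
    &=\bigl\langle\,\langle P^{\chi(i=0)},Q^{\chi(i=b)}\rangle
       \bigm| i\in\zeta\bigr\rangle\,,\\
  \bigl(\Sol_r\,P_r\bigr)^b
    &=\bigl\langle\,\langle
       P_r^{\chi(i\,\equiv\,b\cdot\val(r)\bmod 2^{|r|})}\mid r\rangle
       \bigm| i\in\zeta\bigr\rangle\,.
\end{align*}
Furthermore, $\forall^\infty_n P_n$ denotes $\Sol_r\,Q_r$, where
$Q_r=P_{|r|}$ if $r$ is a prefix of $101010\cdots$ and $Q_r=([0],[0])$
otherwise. All four operations effectively preserve automaticity of
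families (for $\bigwedge$, given an automatic family of well-orders),
and they preserve scatteredness. Nodes outside the copies of the
arguments are called \emph{new}.

\begin{lemma}\label{L-ops}
  \begin{enumerate}[(a)]
  \item $\bigwedge_iP_i$ is true if and only if all $P_i$ are. No new
    node is symmetric.
  \item $P\vee Q$ is true if and only if $P$ or $Q$ is. If both are
    false, no new node is symmetric.
  \item Let $F=\{r\mid P_r\text{ is false}\}$. Then $\Sol_r\,P_r$ is
    true if and only if some $s\in\bZ$ satisfies
    \begin{equation}\label{eq:system}
      s\equiv\val(r)\pmod{2^{|r|}}\quad\text{for all }r\in F\,.
    \end{equation}
    Each component has a symmetric new node if and only if $F$ is
    finite.
  \item $\forall^\infty_nP_n$ is true if and only if almost all $P_n$
    are. Each component has a symmetric new node if and only if this
    is the case.
  \end{enumerate}
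\end{lemma}

\begin{proof}
  Well-orders are rigid. This gives (a) and shows that, in the other
  cases, only shifts at the root have to be considered.

  (b) The shift by $s$ lifts from component $0$ to component $1$ if
  and only if ($P$ is true or $s=0$) and ($Q$ is true or $s=1$). If
  $P$ is false, no non-trivial shift lifts from a component to itself.

  (c) The shift by $s$ lifts from component $0$ to component $1$ if
  and only if, for all $r\in F$ and $i\in\bZ$, the congruences
  $i\equiv0$ and $i+s\equiv\val(r)$ modulo $2^{|r|}$ are equivalent.
  This is \eqref{eq:system}. Likewise, the shift lifts from a
  component to itself if and only if $2^{|r|}$ divides $s$ for all
  $r\in F$.

  (d) Let $F$ be a set of prefixes of an infinite word~$\xi$. If $F$
  is finite, \eqref{eq:system} is solvable. If $F$ is infinite,
  \eqref{eq:system} says that $\xi$ is the $2$-adic expansion of $s$,
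  so it is solvable if and only if $\xi$ is eventually constant. Apply
  this to $\xi=101010\cdots$.\qed
\end{proof}

A \emph{test} for a set $R\subseteq X$ is an automatic family
$(P_x)_{x\in X}$ of pairs of scattered nests such that $P_x$ is true
if and only if $x\in R$. It is \emph{rigid} if all its nests are. By
Lemma~\ref{L-lin}, a test reduces $R$ to isomorphism of scattered
linear orders. One can even keep the order relation and one of the two
orders fixed.

\begin{lemma}\label{L-fixed}
  Suppose $Y\subseteq\bN$ has a word (tree) automatic test. Then there
  are scattered word (tree) automatic orders $(U;\preceq)$ and $\cL$
  such that $Y$ many-one reduces to the set of regular languages
  $K\subseteq U$ with $(K;\preceq)\cong\cL$.
\end{lemma}

\begin{proof}
  Let $(U;\preceq)=\lin\langle P_0^0,P_0^1,P_1^0,P_1^1,\dots\rangle$
  and $\cL=\lin\langle P_n^0\mid n\in\omega\rangle$. Given $m$, delete
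  from $U$ the points that stem from $P_m^0$ or from some $P_n^1$ with
  $n\ne m$. The remaining set is effectively regular and has the order
  type $\lin\langle P_n^{\chi(n=m)}\mid n\in\omega\rangle$. This is
  isomorphic to $\cL$ if and only if $P_m$ is true.\qed
\end{proof}

\section{Linear orders on words}

In this section, all families and tests are word automatic.

\subsection{Residue classes}

For natural numbers $M\ge1$, $B$, and $z$, consider the scattered nest
\[
  \Res(M,B,z)=\bigl\langle\,[(z+Mj)^2+2M^2B^2]\bigm| j\in\zeta\bigr\rangle\,.
\]
The shift by $s$ lifts from $\Res(M,B,z)$ to $\Res(M,B,z')$ if and
only if $(z+Mj)^2=(z'+Ms+Mj)^2$ for all $j$, that is, if and only if
$z=z'+Ms$. Hence these nests are rigid, and
\begin{equation}\label{eq:res}
  \Res(M,B,z)\cong\Res(M,B,z')\iff z\equiv z'\pmod M\,.
\end{equation}
The summand $2M^2B^2$ is there to avoid subtraction when $j$ is
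negative.

\begin{lemma}\label{L-res}
  Let $M,B,z,\bar z$ be counting functions on $X$ with $M\ge1$ and
  $z+\bar z=MB$. Then $(\Res(M(x),B(x),z(x)))_{x\in X}$ is effectively
  an automatic family.
\end{lemma}

\begin{proof}
  We present $\zeta$ as $\omega^*+\underline{B(x)}+\omega$, the three
  parts standing for $j<-B$, for $-B\le j<0$, and for $j\ge0$. It
  suffices to show that $g=(z+Mj)^2+2M^2B^2$ is a counting function of
  $x$ and the name of~$j$.

  We name $j\ge0$ by itself in unary; here the claim is clear. We name
  $j=-B-k$ with $k\ge1$ by $k$ in unary; here
  $g=(\bar z+Mk)^2+2M^2B^2$.

  For the middle part, let $C_x$ be the set of words counted by
  $B(x)$. For $u\in C_x$, set
  \[
    k=|\{v\in C_x\mid v\le_\llex u\}|\quad\text{and}\quad
    \bar k=|\{v\in C_x\mid v>_\llex u\}|\,.
  \]
  Both are counting functions of $(x,u)$, and $k+\bar k=B$. We let $u$
  name $j=-k$, so this part is ordered by $\ge_\llex$. From
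  $z+\bar z=MB$ we get
  \[
    g=(z-Mk)^2+2M^2B^2=z^2+M^2k^2+2M^2B\bar k+2Mk\bar z\,,
  \]
  which is a counting function.\qed
\end{proof}

The next lemma is the step that replaces shuffle sums.

\begin{lemma}\label{L-incongruent}
  From polynomials $p,q\in\bN[\bar y]$, one can compute a test for
  \[
    \{(\bar y,n)\mid p(\bar y)\not\equiv q(\bar y)\pmod{2^{n+1}}\}\,.
  \]
\end{lemma}

\begin{proof}
  Let $M=2^{n+1}$, $D=p(\bar y)+(M-1)q(\bar y)$, and $B=D+1$. Then
  $D\equiv p(\bar y)-q(\bar y)\pmod M$. For $t\in\bZ$, let
  $t'\in\{0,\dots,M-1\}$ be its remainder modulo~$M$. For
  $b\in\{0,1\}$, set
  \[
    z=Dt'+b2^n\quad\text{and}\quad \bar z=D(M-t')+(2-b)2^n\,.
  \]
  The binary numbers $2^n$, $M$, $M-1$, $t'$, and $M-t'$ are automatic
  functions of $(n,t)$. Hence $M,B,z,\bar z$ are counting functions of
  $(\bar y,n,t,b)$, and $z+\bar z=MB$. By Lemma~\ref{L-res}, the nests
  \[
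    P^b_{\bar y,n}=\langle\,\Res(M,B,Dt'+b2^n)\mid t\in\zeta\rangle
  \]
  form an automatic family. Note that $M$ and $B$ depend neither on
  $t$ nor on~$b$. So, by \eqref{eq:res}, the shift by $s$ lifts from
  $P^0_{\bar y,n}$ to $P^1_{\bar y,n}$ if and only if
  $Dt\equiv D(t+s)+2^n$ for all $t$, that is,
  $Ds\equiv2^n\pmod{2^{n+1}}$. Every non-zero subgroup of
  $\bZ/2^{n+1}\bZ$ contains~$2^n$. Thus such an $s$ exists if and only
  if $D\not\equiv0\pmod{2^{n+1}}$.\qed
\end{proof}

\subsection{Isomorphism}

\begin{proposition}\label{P-word-test}
  From $k\in\bN$ and a program that decides $Y\subseteq\bN^m$ with
  oracle $H_k$, one can compute a test for~$Y$.
\end{proposition}

\begin{proof}
  Let $k=0$. Matiyasevich's theorem, applied to the complement of $Y$,
  yields $p$ and $q$ such that $\bar x\in Y$ if and only if
  $p(\bar x,\bar y)\neq q(\bar x,\bar y)$ for all~$\bar y$. Two
  numbers differ if and only if they are incongruent modulo $2^{n+1}$
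  for almost all~$n$. Let $(P_{\bar x,\bar y,n})$ be the test from
  Lemma~\ref{L-incongruent} and order the tuples $\bar y$ by
  $\le_\llex$. By Lemma~\ref{L-ops}, the pairs
  $\bigwedge_{\bar y}\forall^\infty_nP_{\bar x,\bar y,n}$ form a test
  for~$Y$.

  Let $k>0$. By the limit lemma~\cite{Sho59}, we can compute a program
  that decides, with oracle $H_{k-1}$, a set $Z\subseteq\bN^{m+1}$
  such that $\bar x\in Y$ if and only if $(\bar x,n)\in Z$ for almost
  all~$n$. By induction, we obtain a test $(Q_{\bar x,n})$ for~$Z$.
  Then the pairs $\forall^\infty_nQ_{\bar x,n}$ form a test
  for~$Y$.\qed
\end{proof}

\begin{theorem}\label{T-word-iso}
  \begin{enumerate}[(i)]
  \item The isomorphism problem of scattered word automatic linear
    orders is many-one equivalent to true arithmetic.
  \item For every $n\ge1$, there is a scattered linear order whose set
    of word automatic presentations is $\Sigma^0_n$-hard. This remains
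    true if only regular subsets of one suitable scattered word
    automatic order are admitted as presentations.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Given $(k,x)$, compute a test $(P_y)_{y\in\bN}$ for $H_k$ by
  Proposition~\ref{P-word-test}. Then $(k,x)\in H_\omega$ if and only
  if the scattered orders $\lin(P_x^0)$ and $\lin(P_x^1)$ are
  isomorphic. Together with Proposition~\ref{P-upper}, this
  proves~(i). For (ii), apply Lemma~\ref{L-fixed} to $Y=H_n$.\qed
\end{proof}

\subsection{Automorphisms}

We now allow nests with infinite branches, so the resulting orders
need not be scattered.

\begin{theorem}\label{T-word-rigid}
  The rigidity problems of word automatic and of tree automatic linear
  orders are $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
  Membership in $\Pi^1_1$ is immediate from the definition. Every
  $\Pi^1_1$-set reduces to the question whether a computable tree
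  $T\subseteq\bN^*$ has no infinite branch~\cite{Rog67}. By
  Lemma~\ref{L-lin}, it suffices to compute from $T$ a word automatic
  nest that is rigid if and only if $T$ has no infinite branch.

  Apply Matiyasevich's theorem to the child relation of~$T$. We obtain
  $k$ and polynomials $p,q$ in $2k$ variables such that $T$ has an
  infinite branch if and only if there are
  $\bar u_1,\bar u_2,\ldots\in\bN^k$ with
  \begin{equation}\label{eq:branch}
    p(\bar u_j,\bar u_{j+1})=q(\bar u_j,\bar u_{j+1})
    \quad\text{for all }j\ge1\,.
  \end{equation}
  Here the first entry of $\bar u_{j+1}$ codes a node, and the other
  entries witness that it is a child of the previous node.

  \smallskip\noindent\emph{The nest.}
  A \emph{history} is a sequence $h=(m_1,c_1)\dots(m_n,c_n)$ with
  $m_j\in\bN$ and $c_j\in\{0,1\}$. Write
  $c_1\dots c_n=1^{x_1}0\dots1^{x_\ell}01^e$. Let $\mu=m_{n-e+1}$ if
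  $e>0$, and $\mu=0$ otherwise. If $\ell\ge2k$ and $k$ divides $\ell$,
  let $p_h$ and $q_h$ be the values of $p$ and $q$ at
  $(x_{\ell-2k+1},\dots,x_\ell)$; otherwise let $p_h=q_h=0$. We call
  $h$ \emph{legal} if $p_h=q_h$ and $e\le\mu$. By \eqref{eq:res}, the
  pair of rigid nests
  \[
    E_h=([p_h],[q_h])\wedge
        \bigl(\Res(2^e,2^\mu,0),\Res(2^e,2^\mu,2^\mu)\bigr)
  \]
  is true if and only if $h$ is legal. Now define pairs $P_h$ by
  unfolding the equations
  \begin{equation}\label{eq:unfold}
    P_h=E_h\wedge\forall^\infty_m\bigl(P_{h(m,0)}\vee P_{h(m,1)}\bigr)\,.
  \end{equation}
  More explicitly, let $G^b$ be component $b$ of the right-hand side,
  with $E_h^b$ and all nests $P^{b'}_{h(m,c)}$ replaced by leaves. It
  does not depend on~$h$. Then $P_h^b$ is the limit of repeatedly
  substituting for these leaves. Our nest is $N=P_\varepsilon^0$.

  \smallskip\noindent\emph{$N$ is word automatic.}
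  The nests $G^0$ and $G^1$ are word automatic. A leaf that stands for
  $P^{b'}_{h(m,c)}$ can be named $i\otimes r\otimes i'\otimes c$,
  where $i,r$ are the indices in $\forall^\infty$ (so $|r|=m$) and
  $i',c$ are those in~$\vee$. A finite automaton computes $b'$ from
  $b$ and this name. Each occurrence of a nest $P_h^b$ in $N$ thus has
  an \emph{address} $w=u_1\#\dots u_n\#$, the sequence of the leaves
  passed on the way to it. The addresses form a regular set, and an
  automaton reading $w$ keeps track of~$b$.

  The numbers $e$, $\mu$, and the last $2k$ of the $x_j$ are the sizes
  of definable sets of positions of~$w$. So they are counting
  functions of $w$, and so are $p_h$ and $q_h$. Counting subsets shows
  the same for $2^e$, $2^e-1$, and~$2^\mu$. Lemma~\ref{L-res} applies
  with $\bar z=2^e2^\mu$ for $z=0$ and with $\bar z=(2^e-1)2^\mu$ for
  $z=2^\mu$. Hence the $E_h$ form an automatic family indexed by
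  addresses.

  Name an unreplaced node $u$ of the copy of $G^b$ at address $w$
  by~$wu$. Name a node $v$ of $E_h^b$ by $wu\otimes v$, where $u$ is
  the leaf that stands for~$E_h^b$. To compare two nodes, an automaton
  skips their common $\#$-separated blocks. The first blocks that
  differ start at the same position and are compared in~$G^b$. If
  there are none, the nodes are equal or are compared in~$E_h^b$.

  \smallskip\noindent\emph{If $T$ has no infinite branch, then $N$ is
    rigid.}
  Suppose some $P_h$ is true. By \eqref{eq:unfold} and
  Lemma~\ref{L-ops}, $h$ is legal and some $P_{h(m,c)}$ is true.
  Iterating, we extend $h$ to an infinite sequence
  $(m_1,c_1)(m_2,c_2)\dots$ with almost all prefixes legal. The
  condition $e\le\mu$ excludes that almost all $c_j$ equal~$1$. So
  $c_1c_2\dots=1^{x_1}01^{x_2}0\dots$, and a tail of $x_1,x_2,\dots$,
  cut into $k$-tuples, satisfies \eqref{eq:branch}. This is a
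  contradiction, so all $P_h$ are false. By Lemma~\ref{L-ops} and the
  rigidity of the nests $E_h^b$, no node of $N$ is symmetric.

  \smallskip\noindent\emph{If $T$ has an infinite branch, then $N$ is
    not rigid.}
  List the entries of a solution of \eqref{eq:branch} as
  $x_1,x_2,\dots$ and let $c_1c_2\dots=1^{x_1}01^{x_2}0\dots$. Call a
  history \emph{good} if its bits form a prefix of this word and each
  $m_j$ is at least the number of consecutive ones starting at~$c_j$.
  Good histories are legal, and $\varepsilon$ is good. If $h$ is good
  and has length $n$, then $h(m,c_{n+1})$ is good for almost all~$m$.

  We construct isomorphisms $P_h^0\to P_h^1$ for all good~$h$. Choose
  shifts as in the proof of Lemma~\ref{L-ops}, treating $P_{h'}$ as
  true exactly if $h'$ is good. They combine to an isomorphism
  $G^0\to G^1$ that matches the leaves for $E_h^0$ and $E_h^1$. It
  sends every leaf for a nest $P_{h'}^b$ to a leaf for $P_{h'}^{b'}$,
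  where $b=b'$ or $h'$ is good. Extend it by an isomorphism
  $E_h^0\to E_h^1$, and by the identity wherever $b=b'$. Where
  $b\ne b'$, repeat the construction, or its inverse, for~$h'$. Every
  node has finite depth and is therefore treated after finitely many
  rounds. So the union of these maps is an isomorphism.

  In particular, $P_\varepsilon$ is true, and hence so is its second
  conjunct in \eqref{eq:unfold}. By Lemma~\ref{L-ops}(d), $N$ has a
  symmetric node.\qed
\end{proof}

\section{Linear orders on trees}

In this section, all families and tests are tree automatic. We first
construct \emph{rigid} tests for decidable sets. Then we iterate the
operation $\Sol$ transfinitely.

\subsection{Counter machines}

\begin{lemma}\label{L-tree-base}
  From a program deciding a set $R$ of non-empty binary trees, one can
  compute a rigid test for~$R$.
\end{lemma}

\begin{proof}
  For a tree $t$, let the word $w(t)$ list its nodes in depth-first
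  order, recording for each node its label and which of its children
  exist. This word determines~$t$. So we can construct a counter
  machine~\cite{Min67} with a one-way input tape that accepts $w(t)$
  if and only if $t\notin R$. Each transition reads a letter, changes
  a counter by $\pm1$, or tests a counter. We may assume that the
  first transition reads a letter and that the machine reads its whole
  input before accepting.

  A \emph{block} is a word $\tau a_1^{n_1}\dots a_c^{n_c}$, where
  $\tau$ is a transition that is enabled by the counter values
  $n_1,\dots,n_c$. A \emph{protocol} is a sequence of blocks that
  starts in the initial state with empty counters, in which
  consecutive transitions have matching states, and that ends in the
  accepting state. The protocols form a regular language. A protocol
  is \emph{faulty} if, for some block and some $j$, the value of
  counter $j$ in the next block is not the one obtained by
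  applying~$\tau$.

  A \emph{candidate} for $t$ is a tree $s$ obtained from $t$ by
  writing a sequence of blocks along $u2^+$ for each node $u$ of~$t$.
  We require that the first of these blocks reads the letter of $w(t)$
  that belongs to $u$, that the others read nothing, and that the
  concatenation of all the sequences, in depth-first order, is a
  protocol. This relation between $s$ and $t$ is definable, and
  \begin{equation}\label{eq:faulty}
    t\in R\iff\text{the protocol of every candidate for $t$ is faulty.}
  \end{equation}
  Compare two candidates for $t$ by $\le_\llex$ at the first node of
  $t$ where their words differ. This is a definable well-order.

  Let $s$ be a candidate with domain $D\subseteq\{0,1,2\}^*$. Consider
  two consecutive blocks and a counter~$j$. Let $U$ consist of the
  nodes labelled $a_j$ in the first block, together with the node of
  its transition if this increments~$j$. Let $V$ consist of the nodes
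  labelled $a_j$ in the second block, together with the node of the
  first transition if this decrements~$j$. Call $(U,V)$ and $(V,U)$
  \emph{checks}. The protocol is faulty if and only if some check
  $(U,V)$ has $|U|>|V|$. Define two finite families of sets of nodes
  by
  \[
    \cW_0=\{D3\}\cup\{(D\setminus V)3\cup U4\mid(U,V)\text{ is a check}\},
    \qquad \cW_1=\cW_0\cup\{D3\cup\{4\}\}\,,
  \]
  where $D3=\{u3\mid u\in D\}$ and so on. Let $m_b$ be the largest
  size of a member of~$\cW_b$. The set belonging to a check has size
  $|D|+|U|-|V|$, and $m_1=\max(m_0,|D|+1)$. Hence $m_0=m_1$ if and
  only if the protocol is faulty.

  Order $\cW_b$ by looking at the first node in the symmetric
  difference of two sets. Let $\cI_b(s)$ be the set of triples
  $(n,W,f)$ with $n\in\bN$, $W\in\cW_b$, and $f\colon W\to\bN$, ordered
  lexicographically. Writing $f(w)$ in unary along $w0^*$ shows that
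  these orders form an automatic family, since the branches $w0^*$
  with $w\in W$ are disjoint. Moreover,
  \[
    \cI_b(s)\cong\Bigl(\sum_{W\in\cW_b}\omega^{|W|}\Bigr)\cdot\omega
            =\omega^{m_b+1}\,.
  \]
  By \eqref{eq:faulty} and Lemma~\ref{L-ops}(a), the pairs
  $\bigwedge_s([\cI_0(s)],[\cI_1(s)])$, with $s$ ranging over the
  candidates for $t$, form a rigid test for~$R$.\qed
\end{proof}

\subsection{Isomorphism}

Let $0<\beta<\omega^\omega$. Write $\beta=\gamma+\omega^j$, where
$\omega^j$ is the last summand when $\beta$ is written as a
non-increasing sum of powers of~$\omega$. For $n\in\bN$, set
$\beta[n]=\gamma$ if $j=0$, and $\beta[n]=\gamma+\omega^{j-1}\cdot n$
if $j>0$. A \emph{$\beta$-query} is a program without input that, with
oracle $H_\beta$, halts and outputs a bit, its \emph{value}.

\begin{lemma}\label{L-query}
  From $\beta>0$, a $\beta$-query $e$, and $r\in\{0,1\}^*$, one can
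  compute a $\beta[|r|]$-query $e_r$ with the following property. The
  words $r$ for which $e_r$ has value $0$ are the prefixes of an
  infinite word $\xi$, and $\xi$ is eventually constant if and only if
  $e$ has value~$1$.
\end{lemma}

\begin{proof}
  If $\beta=\gamma+1$, let $A_n$ be the set of programs that halt
  within $n$ steps with oracle~$H_\gamma$. If $\beta$ is a limit, let
  $A_n=\{(\gamma,x)\in H_\beta\mid\gamma<\beta[n]\}$. In both cases
  $A_n$ is uniformly computable from $H_{\beta[n]}$, and the sets
  $A_n$ converge pointwise to~$H_\beta$. Let $g(n)=1$ if $e$, with
  oracle $A_n$, outputs $1$ within $n$ steps, and $g(n)=0$ otherwise.
  Then $g$ converges to the value of~$e$.

  Define $\xi=\xi_0\xi_1\dots$ by $\xi_n=1$ if and only if $n$ is odd
  and $g(n)=0$. If $e$ has value $1$, then $\xi$ is eventually $0$;
  otherwise it eventually alternates. Since $\beta[n]$ is
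  non-decreasing in $n$, the prefix of $\xi$ of length $|r|$ can be
  computed from $H_{\beta[|r|]}$. The query $e_r$ computes it, outputs
  $0$ if it equals $r$, and outputs $1$ otherwise.\qed
\end{proof}

\begin{proposition}\label{P-tree-test}
  From $k\in\bN$ and a program that decides $Y\subseteq\bN$ with
  oracle $H_{\omega^k}$, one can compute a rigid test for~$Y$.
\end{proposition}

\begin{proof}
  A \emph{path} is a sequence $\pi=(r_1,\dots,r_\ell)$ of binary words
  for which the ordinals $\beta_0=\omega^k$ and
  $\beta_n=\beta_{n-1}[|r_n|]$, $1\le n\le\ell$, are defined. It is
  \emph{complete} if $\beta_\ell=0$. For $y\in\bN$, let
  $e(y,\varepsilon)$ be the $\omega^k$-query whether $y\in Y$. Using
  Lemma~\ref{L-query}, set $e(y,\pi r)=e(y,\pi)_r$ for incomplete~$\pi$.
  Then $e(y,\pi)$ is a $\beta_\ell$-query that can be computed from
  $y$ and~$\pi$.

  \smallskip\noindent\emph{Coding paths.}
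  A complete path starting from $\omega^0$ is a single word. A complete
  path starting from $\omega^{j+1}$ is a word $r$ followed by $|r|$
  complete paths starting from~$\omega^j$. Accordingly, we write $r\#$
  along $0^*$ and place the codes of these $|r|$ paths at the nodes
  $1,01,\dots,0^{|r|-1}1$. An incomplete path is coded in the same
  way, with the missing entries left out.

  Thus $r_n$ is written along a branch $u_n0^*$, where $u_n$ depends
  on $r_1,\dots,r_{n-1}$ only. These branches are disjoint, and
  $u_1,u_2,\dots$ increases in the lexicographic order with $1<0$. The
  set of codes is definable, as follows. Call $\varepsilon$ a
  \emph{slot}. If the word $r$ is written at a slot $u$ that contains
  fewer than $k$ ones, call $u0^m1$ a slot for all $m<|r|$. Then the
  entries of a path occupy an initial segment of the slots, and they
  occupy all slots if and only if the path is complete.

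  \smallskip\noindent\emph{The test.}
  Values of $0$-queries are computable. So we can decide the set of
  trees $y\otimes\code(\pi)$ such that $\pi$ is complete and $e(y,\pi)$
  has value~$1$. Let $(E_{y,\pi})$ be the rigid test for this set from
  Lemma~\ref{L-tree-base}. By recursion on $\beta_\ell$, define
  \[
    P_{y,\pi}=
    \begin{cases}
      E_{y,\pi}&\text{if $\pi$ is complete,}\\
      \Sol_r\,P_{y,\pi r}&\text{otherwise.}
    \end{cases}
  \]
  We claim that $P_{y,\pi}$ consists of rigid scattered nests and is
  true if and only if $e(y,\pi)$ has value~$1$. This is clear for
  complete~$\pi$. Otherwise, by induction, the set $F$ in
  Lemma~\ref{L-ops}(c) consists of all prefixes of the word $\xi$ from
  Lemma~\ref{L-query}. Since $F$ is infinite, no new node is
  symmetric. Furthermore, \eqref{eq:system} is solvable if and only if
  $\xi$ is eventually constant. This proves the claim. In particular,
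  $P_{y,\varepsilon}$ is true if and only if $y\in Y$.

  \smallskip\noindent\emph{Automaticity.}
  A node of $P^b_{y,\varepsilon}$ is described by a sequence
  $(i_1,r_1,\dots,i_\ell,r_\ell)$, where $i_n\in\bZ$ and
  $\pi=(r_1,\dots,r_\ell)$ is a path. If $\pi$ is incomplete, one more
  index $i_{\ell+1}$ may follow. If $\pi$ is complete, a node $v$ of
  $E_{y,\pi}^{b_\ell}$ follows, where
  \[
    b_0=b\quad\text{and}\quad
    b_n=\chi\bigl(i_n\equiv b_{n-1}\cdot\val(r_n)\bmod2^{|r_n|}\bigr)\,.
  \]
  We write $\code(\pi)$ on a first track, each $i_n$ along $u_n0^*$ on
  a second track, and $v$ on a third. As $i_n$ and $r_n$ lie along the
  same branch and $u_{n-1}$ is the slot preceding $u_n$, the set
  $\{u_n\mid b_n=1\}$ is definable. Hence so is the set of nodes.

  To compare two nodes, find the first slot at which their first two
  tracks differ. Their data at this slot lie along the same branch,
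  and we compare first the integers and then the words, a missing
  entry indicating an ancestor. If there is no such slot, the nodes
  are equal or lie in the same copy of $E_{y,\pi}^{b_\ell}$, where we
  compare them. So $\sqsubseteq$ and $\le$ are definable, by formulas
  that can be computed from $k$ and the given program.\qed
\end{proof}

\begin{theorem}\label{T-tree-iso}
  \begin{enumerate}[(i)]
  \item The isomorphism problem of scattered tree automatic linear
    orders is Turing equivalent to $H_{\omega^\omega}$. The set
    $H_{\omega^\omega}$ many-one reduces to it, using rigid orders
    only.
  \item For every $\gamma<\omega^\omega$, there is a scattered linear
    order such that $H_\gamma$ many-one reduces to its set of tree
    automatic presentations. This remains true if only regular subsets
    of one suitable scattered tree automatic order are admitted as
    presentations.
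  \end{enumerate}
\end{theorem}

\begin{proof}
  Given $(\gamma,x)$, choose $k$ with $\gamma\le\omega^k$ and compute
  a rigid test $(P_y)_{y\in\bN}$ for $H_\gamma$ by
  Proposition~\ref{P-tree-test}. Then $(\gamma,x)\in H_{\omega^\omega}$
  if and only if the rigid scattered orders $\lin(P_x^0)$ and
  $\lin(P_x^1)$ are isomorphic. Proposition~\ref{P-upper} gives the
  converse reduction, and Lemma~\ref{L-fixed} gives~(ii).\qed
\end{proof}

\subsection{Automorphisms}\label{S-tree-rigid}

\begin{theorem}\label{T-tree-rigid}
  The rigidity problem of scattered tree automatic linear orders is
  Turing equivalent to $H_{\omega^\omega}$, and $H_{\omega^\omega}$
  many-one reduces to it.
\end{theorem}

\begin{proof}
  Given $(\gamma,x)$, compute a rigid test $(P_y)_{y\in\bN}$ for the
  complement of~$H_\gamma$. Consider the scattered tree automatic nest
  \[
    N=\langle P_x^{\chi(i\ge0)}\mid i\in\zeta\rangle\,.
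  \]
  Only its root can be symmetric, and a non-trivial shift lifts if and
  only if $P_x^0\cong P_x^1$. By Lemma~\ref{L-lin}, $\lin(N)$ is
  therefore rigid if and only if $x\in H_\gamma$. The upper bound is
  Proposition~\ref{P-upper}.\qed
\end{proof}

\section{Open questions}

We have not determined the complexity of rigidity for scattered word
automatic linear orders. It is $\Pi^0_1$-hard~\cite{Kus12} and
reducible to true arithmetic. Our method does not close this gap,
since the nests in Lemma~\ref{L-incongruent} are periodic and hence
never rigid. Is there a rigid word automatic test for every decidable
relation? A related question is whether isomorphism is decidable for
word automatic linear orders that are both scattered and rigid.

We also made no attempt to minimise the ranks of our orders. It would
be interesting to know the least rank at which isomorphism of
scattered word automatic orders is undecidable, and its exact
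arithmetical level at each finite rank.

\end{document}
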